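# Shallow pairings in Euclidean space and the sharp Fekete–Meijer ratios

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For points $X=(x_1,\dots,x_n)$ in $\mathbb R^d$, with repetitions allowed, put

$$W(X)=\min_{o\in\mathbb R^d}\sum_j|x_j-o|,\qquad S(X)=\min_i\sum_j|x_j-x_i|.$$

These are the lengths of a minimum *Steiner star* and a minimum *star*. For even $n$, let $M(X)$ be the maximum total length of a perfect matching. Clearly $M\le W\le S$. Fekete and Meijer [FM] studied how large $W/M$ and $S/W$ can be. We determine both suprema in every dimension.

### Previous results

**The ratio $W/M$.** Fekete and Meijer proved Suri's conjecture that the planar supremum is $2/\sqrt3$. They showed that some perfect matching has all its edges seen from one point at an angle of at least $120^\circ$. Barabanshchikova and Polyanskii [BP] strengthened the planar inequality by proving Fingerhut's conjecture.

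In $\mathbb R^3$ the regular tetrahedron gives $\sqrt{3/2}$, while the upper bound of [FM] is $\sqrt2$. The bound $\sqrt2$ in all dimensions follows from the Tverberg matchings of Pirahmad, Polyanskii and Vasilevskii [PPV]. I know of no better bound for any $d\ge3$. The higher-dimensional version of the $120^\circ$ theorem is raised in [PPV, §9.2].

**The star Steiner ratio $S/W$.** Let $c_d$ be the mean distance between two independent uniform points on the unit sphere of $\mathbb R^d$, so $c_2=4/\pi$ and $c_3=4/3$. Evenly distributed points on a sphere show that $\sup S/W\ge c_d$. Equality was conjectured for $d=2,3$ in [FM], and for all $d\ge2$ by Dumitrescu, Tóth and Xu [DTX, Conjecture 2].

The upper bound in [DTX] is $(2\sqrt2-c_d)/(1+\sqrt2-c_d)$, about $1.3631$ for $d=2$ and $1.3833$ for $d=3$. For the plane, an abstract of Jung [J] reports a bound of $1.3546$ due to Ismailescu and Park, and announces $4/3$.

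### New results

**Theorem 1.** For $d\ge3$ and any even number of points in $\mathbb R^d$,
$$W(X)\le\sqrt{\frac{2d}{d+1}}\;M(X).$$
The constant is best possible.

**Theorem 2.** Any even number of points in $\mathbb R^3$ admit a perfect matching and a point $o$ such that every matched pair $x,y$ satisfies
$$\langle x-o,y-o\rangle\le-\tfrac13|x-o|\,|y-o|.$$
The constant $1/3$ is best possible.

**Theorem 3.** For $d\ge2$ and every finite $X$ in $\mathbb R^d$, we have $S(X)\le c_d\,W(X)$. Thus the star Steiner ratio conjecture holds in every dimension. In particular, the ratio is $4/\pi$ in the plane and $4/3$ in space.

Together with the planar bound of [FM], these give $S/M<1.4703$ in the plane and $S/M<1.6330$ in space. The bounds in [DTX] are $1.5739$ and $1.9562$. We do not determine the supremum of this third ratio.

### Method

The starting point is the *shallow pairing* argument of Chakraborty and Vaxès [CV], who credit the notion to Chepoi. In a hyperbolic graph, they choose a centre $o$ around which the points are balanced. Dirac's theorem then yields a perfect matching whose pairs all have small Gromov product
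$$(x|y)_o=\tfrac12\bigl(d(x,o)+d(y,o)-d(x,y)\bigr).$$
The gap between the star at $o$ and a matching is twice the sum of these products, so this is the kind of statement needed to bound $W/M$.

Theorem 2 follows the same two steps: find a balanced centre, then apply a matching criterion. Theorem 1 is a weighted version, with Edmonds' theorem in place of Dirac's. Theorem 3 uses no pairing. For $d\ge3$ it follows from a positivity property of reweighted Gromov products, and for $d=2$ it needs a separate variational argument.

Throughout, $\hat u=u/|u|$. For vectors $u,v$ with lengths $r,s$ and angle $\varphi\in[0,\pi]$, write $\sigma=\sin(\varphi/2)$. Then
$$|u-v|^2=(r-s)^2+4rs\,\sigma^2=(r+s)^2\sigma^2+(r-s)^2(1-\sigma^2).\tag{1}$$

## 2. Proof of Theorem 1

We use **Edmonds' theorem** [E]. Let $n$ be even, and let $Y$ be a symmetric nonnegative $n\times n$ matrix with zero diagonal and row sums $1$. If $\sum_{i\in A,\,j\notin A}Y_{ij}\ge1$ for every set $A$ of odd size, then $Y$ is a convex combination of adjacency matrices of perfect matchings.

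We will show that the matrix of *cubed* distances, scaled to have row sums $1$, always meets these conditions.

The first lemma is a known type of interpolation inequality; see Naor and Oleszkiewicz [NO].

**Lemma 4.** Let $U,U',V,V'$ be independent, finitely supported random vectors, with $U'$ distributed as $U$ and $V'$ as $V$. Then
$$\mathbb E|U-U'|^3+\mathbb E|V-V'|^3\le4\,\mathbb E|U-V|^3.$$

*Proof.* Let $\alpha,\beta$ be the laws of $U,V$. For a complex function $f(u,v)$ put $f_1(u)=\mathbb Ef(u,V)$ and $f_2(v)=\mathbb Ef(U,v)$. Define
$$Tf=\bigl(f_1(u)-f_1(u'),\ f_2(v)-f_2(v')\bigr),$$
as an operator from $L^p(\alpha\otimes\beta)$ to $L^p(\alpha\otimes\alpha)\oplus_pL^p(\beta\otimes\beta)$.

Its norm for $p=\infty$ is at most $2$. The functions $f_1-\mathbb Ef$ and $f_2-\mathbb Ef$ are the projections of $f$ onto two orthogonal subspaces, so
$$\|Tf\|_2^2=2\|f_1-\mathbb Ef\|_2^2+2\|f_2-\mathbb Ef\|_2^2\le2\|f\|_2^2.$$
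By the Riesz–Thorin theorem, the norm for $p=3$ is at most $(\sqrt2)^{2/3}2^{1/3}=4^{1/3}$. Apply this to $f(u,v)=\langle u-v,\xi\rangle$, take cubes, and average over unit vectors $\xi$. ∎

**Lemma 5.** Let $x_1,\dots,x_n$ be distinct, with $n\ge4$ even. There are $p_i>0$ such that $Y_{ij}=p_ip_j|x_i-x_j|^3$ is a convex combination of perfect matchings.

*Proof.* We begin with the standard argument for Sinkhorn scaling. Consider
$$\Phi(t)=\sum_{i<j}\Bigl(|x_i-x_j|^3e^{t_i+t_j}-\frac{t_i+t_j}{n-1}\Bigr),\qquad t\in\mathbb R^n.$$
Each summand is bounded below and tends to $+\infty$ as $|t_i+t_j|\to\infty$. The linear map $t\mapsto(t_i+t_j)_{i<j}$ is injective, so $\Phi$ has a minimiser. With $p_i=e^{t_i}$, the equation $\nabla\Phi=0$ says that $Y$ has row sums $1$.

Let $|A|$ be odd and put $c=\sum_{i\in A,\,j\notin A}Y_{ij}$. If $|A|\in\{1,n-1\}$, then $c=1$. Otherwise both $A$ and its complement have at least three elements.

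In that case apply Lemma 4 with laws proportional to $p$ on $A$ and on its complement. The AM–GM inequality gives
$$\mathbb E|U-U'|^3\cdot\mathbb E|V-V'|^3\le4\bigl(\mathbb E|U-V|^3\bigr)^2.$$
The normalising factors cancel, leaving
$$(|A|-c)(n-|A|-c)\le4c^2.$$
If $c<1$, the left side exceeds $4$ and the right side is less than $4$. So $c\ge1$, and Edmonds' theorem applies. ∎

**Lemma 6.** Let $d\ge3$, and let $U,U'$ be independent, identically distributed, finitely supported vectors in $\mathbb R^d$ with mean zero. Put $R=|U|$ and $R'=|U'|$. Then
$$\mathbb E\bigl[|U-U'|^3(R+R')\bigr]\le\sqrt{\frac{2d}{d+1}}\;\mathbb E|U-U'|^4.$$

*Proof.* Let $m_k=\mathbb ER^k$, and let $\Sigma$ be the covariance matrix of $U$. Then $\mathbb E\langle U,U'\rangle^2=\operatorname{tr}\Sigma^2\ge m_2^2/d$. Expanding and using $\mathbb EU=0$, we obtain
$$E_1:=\mathbb E|U-U'|^4\ge2m_4+(2+4/d)\,m_2^2,$$
$$E_2:=\mathbb E\bigl[|U-U'|^2(R+R')^2\bigr]=2m_4+2m_2^2+4m_1m_3-4\bigl|\mathbb E[RU]\bigr|^2.$$
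Since $\mathbb E(R-R')^4=2m_4-8m_1m_3+6m_2^2$, it follows that
$$\begin{aligned}2dE_1-(d+1)E_2&\ge2(d-1)m_4+(2d+6)m_2^2-4(d+1)m_1m_3\\&=(d-1)\,\mathbb E(R-R')^4+4(d-3)(m_1m_3-m_2^2).\end{aligned}$$
This is nonnegative because $d\ge3$ and $m_2^2\le m_1m_3$. By Cauchy–Schwarz, the left side of the lemma is at most $\sqrt{E_1E_2}\le\sqrt{2d/(d+1)}\,E_1$. ∎

*Proof of Theorem 1.* The case $n=2$ is trivial. By continuity we may assume that the points are distinct. Take $p$ and $Y$ from Lemma 5, and translate so that $\sum_ip_ix_i=0$. Since $Y$ has row sums $1$,
$$W(X)\le\sum_i|x_i|=\frac12\sum_{i,j}p_ip_j|x_i-x_j|^3\bigl(|x_i|+|x_j|\bigr).$$
Apply Lemma 6 with law proportional to $p$. This gives
$$W(X)\le\sqrt{\frac{2d}{d+1}}\sum_{i<j}Y_{ij}|x_i-x_j|.$$
By Lemma 5, the last sum is an average of lengths of perfect matchings, so it is at most $M(X)$.

For sharpness, take each vertex of a regular $d$-simplex of circumradius $1$ twice. The unit vectors from the centre sum to zero, so the centre is optimal and $W=n$. Also $M\le\frac n2\sqrt{2(d+1)/d}$, so equality holds. ∎

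## 3. Proof of Theorem 2

For $o\in\mathbb R^3$, let $G_o$ be the graph on $\{1,\dots,n\}$ joining $i\ne j$ when $x_i,x_j$ satisfy the inequality of the theorem. If $x_i=o$, then $i$ is adjacent to every other vertex.

**Step 1: some $G_o$ has a fractional perfect matching.** This is an argument of KKMS type. Suppose that none has. By Farkas' lemma, for each $o\in\operatorname{conv}X$ there is $f\in\mathbb R^n$ with
$$\sum_if_i>0,\qquad f_i+f_j\le0\ \text{ for every edge }ij\text{ of }G_o.$$
Non-adjacency is an open condition in $o$, so the same $f$ works near $o$. The conditions on $f$ are convex, so a partition of unity gives a continuous choice $f(o)$.

By Brouwer's theorem, the map $o\mapsto\sum_i f_i^+(o)x_i/\sum_i f_i^+(o)$ has a fixed point $o$. There, the set $I=\{i:f_i>0\}$ is independent and $o\in\operatorname{conv}\{x_i:i\in I\}$. No $i\in I$ has $x_i=o$, since otherwise $\sum_j f_j\le f_i-(n-1)f_i\le0$.

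Write $e_i=(x_i-o)/|x_i-o|$. By Carathéodory's theorem, some convex combination $\sum t_ie_i$ of at most four of the $e_i$, $i\in I$, is zero. At least two coefficients are positive, and $\langle e_i,e_j\rangle>-1/3$ on $I$. Hence
$$0=\Bigl|\sum t_ie_i\Bigr|^2>\sum t_i^2-\tfrac13\Bigl(1-\sum t_i^2\Bigr)\ge0,$$
a contradiction.

**Step 2: rounding.** Fix $o$ such that $G_o$ has a fractional perfect matching. By half-integrality of the fractional matching polytope, the vertices can be partitioned into edges and odd cycles of $G_o$. The number of odd cycles is even. Two odd cycles joined by an edge together have a perfect matching. So it suffices to show that any two of our cycles are joined by an edge.

The argument is modelled on Dol'nikov's theorem on odd cycles in diameter graphs. We may assume that neither cycle contains a point equal to $o$. For a cycle with unit directions $e_1,\dots,e_k$ from $o$, join consecutive terms of
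$$e_1,\,-e_2,\,e_3,\dots,e_k,\,-e_1,\,e_2,\dots,-e_k,\,e_1$$
by shortest spherical arcs. Each arc has length at most $\beta=\arccos(1/3)$. The resulting curve is the full preimage of a noncontractible loop in $\mathbb{RP}^2$, and any two such loops meet.

So the two cycles have edges with directions $e,e'$ and $z,z'$ whose arcs $[e,-e']$ and $[z,-z']$ meet. The spherical triangle inequality gives
$$\operatorname{dist}(e,-z')+\operatorname{dist}(z,-e')\le2\beta.$$
Thus $\langle e,z'\rangle\le-1/3$ or $\langle z,e'\rangle\le-1/3$, which is the required edge.

**Sharpness.** By (1), the statement with a constant $c$ in place of $1/3$ implies $W\le\sqrt{2/(1+c)}\,M$. The example in Section 2 therefore forces $c\le1/3$. ∎

## 4. Proof of Theorem 3 for $d\ge3$

The Gromov product in Euclidean space is a positive semidefinite kernel, by classical results of Schoenberg and Lévy. We need a weighted variant.

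**Lemma 7.** The kernel
$$K(u,v)=\Bigl(\frac1r+\frac1s\Bigr)\bigl(r+s-|u-v|\bigr),\qquad r=|u|,\ s=|v|,$$
is positive semidefinite on $\mathbb R^d\setminus\{0\}$.

*Proof.* Put $z=2(rs+\langle u,v\rangle)/(r+s)^2\in[0,1]$. We have $(r+s)^{-2}=\int_0^\infty te^{-tr}e^{-ts}\,dt$, so $z$ is a positive semidefinite kernel by the Schur product theorem.

Write $1-\sqrt{1-z}=z\sum_{k\ge0}b_kz^k$, where $b_k>0$ and the series converges on $[0,1]$. Since $|u-v|=(r+s)\sqrt{1-z}$,
$$K=\frac{(r+s)^2}{rs}\bigl(1-\sqrt{1-z}\bigr)=2\bigl(1+\langle\hat u,\hat v\rangle\bigr)\sum_{k\ge0}b_kz^k.$$
Apply the Schur product theorem again. ∎

**Lemma 8.** Let $A(r,s)$ be the mean distance between independent uniform points on the spheres of radii $r,s$ about $0$. For $d\ge3$,
$$A(r,s)\le c_d\,\frac{r^2+s^2}{r+s}.$$

*Proof.* By (1),
$$|u-v|\le(r+s)\sigma+\frac{(r-s)^2}{2(r+s)}\cdot\frac{1-\sigma^2}{\sigma}.$$
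Here $\mathbb E\sigma=c_d/2$, and $\sigma^2$ has the $\mathrm{Beta}(k,k)$ distribution with $k=(d-1)/2$. Therefore
$$\frac{\mathbb E[(1-\sigma^2)/\sigma]}{\mathbb E\sigma}=\frac{B(k-\frac12,k+1)}{B(k+\frac12,k)}=\frac{d-1}{d-2}\le2.$$
So $A(r,s)\le\frac{c_d}2\bigl(r+s+\frac{(r-s)^2}{r+s}\bigr)$, which is the claim. ∎

Put the origin at the centre of a minimum Steiner star, and let $r_i=|x_i|$. If some $r_i=0$, then $S=W$ and we are done.

Otherwise let $\nu=\sum_i\delta_{x_i}$, and let $\bar\nu$ be its average over all rotations. Extend $K$ bilinearly to measures. Rotation invariance gives $K(\nu,\bar\nu)=K(\bar\nu,\bar\nu)$, so by Lemma 7
$$0\le K(\nu-\bar\nu,\nu-\bar\nu)=K(\nu,\nu)-K(\bar\nu,\bar\nu).$$
Writing this out and applying Lemma 8,
$$\sum_{i,j}\Bigl(\frac1{r_i}+\frac1{r_j}\Bigr)|x_i-x_j|\le\sum_{i,j}\Bigl(\frac1{r_i}+\frac1{r_j}\Bigr)A(r_i,r_j)\le c_d\sum_{i,j}\Bigl(\frac{r_i}{r_j}+\frac{r_j}{r_i}\Bigr).$$
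The left side is at least $2S(X)\sum_i1/r_i$. The right side equals $2c_dW(X)\sum_i1/r_i$. ∎

## 5. Proof of Theorem 3 in the plane

Put $\gamma=4/\pi$. A *configuration* consists of points $u_1,\dots,u_n\in\mathbb R^2$ and a probability vector $\mu$. Write
$$r_i=|u_i|,\qquad U_\mu(x)=\sum_j\mu_j|x-u_j|,\qquad f=\min_{i:\,\mu_i>0}U_\mu(u_i).$$
It suffices to prove $f\le\gamma\,U_\mu(0)$ for all configurations.

The support point nearest the origin shows that $f\le2U_\mu(0)$. Fix $n$, and let $\Gamma\le2$ be the supremum of $f/U_\mu(0)$ over configurations with $U_\mu(0)>0$. **Suppose that $\Gamma>\gamma$.** In particular, $\Gamma^2>1.62$.

### Step 1. The supremum is attained

Take a configuration with $U_\mu(0)=1$ and $f>\gamma$. Move every point with $r_i>4$ radially to radius $4$. The value at the origin becomes $1-\delta>0$, where $\delta=\sum_i\mu_i(r_i-4)^+$.

The new value of $U_\mu$ is at least $f-\delta$ at each unmoved support point, and at least $3$ at each moved one. So the new ratio is at least $(f-\delta)/(1-\delta)\ge f$. It is also at most $2$, which gives $1-\delta\ge f-1>1/4$. After rescaling to $U_\mu(0)=1$, all points lie in the disc of radius $16$.

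Such configurations form a compact set on which $f$ is upper semicontinuous, so a maximiser exists. Delete its zero weights and merge its coincident points. We now have distinct points $u_i$ with
$$\mu_i>0,\qquad\sum_i\mu_ir_i=1,\qquad\min_iU_\mu(u_i)=\Gamma.$$
All $u_i$ are nonzero, because $U_\mu(0)=1<\Gamma$.

### Step 2. Optimality conditions

**Claim.** There is a probability vector $q$ such that, with $U_q(x)=\sum_jq_j|x-u_j|$,
$$U_\mu(u_i)=\Gamma,\qquad U_q(u_i)=\Gamma r_i\qquad\text{for all }i,\tag{2}$$
$$\sum_i\mu_i\hat u_i=0,\qquad\sum_iq_iu_i=0.\tag{3}$$

Near the maximiser, the functions $F_i=\sum_j\mu_j(|u_i-u_j|-\Gamma r_j)$ are smooth in the weights and positions. They satisfy $\min_iF_i\le0$, with equality at the maximiser. By homogeneity this holds without the constraint $\sum_j\mu_j=1$.

Hence there is no direction in which all the vanishing $F_i$ have positive derivative. By Gordan's alternative, some probability vector $q$ supported on $\{i:F_i=0\}$ satisfies $\sum_iq_i\nabla F_i=0$.

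The derivative in $\mu_j$ gives $U_q(u_j)=\Gamma r_j$. The derivative in $u_j$ gives
$$\sum_{i\ne j}(q_i\mu_j+q_j\mu_i)\frac{u_j-u_i}{|u_j-u_i|}=\Gamma\mu_j\hat u_j.\tag{4}$$
If $q_j=0$, the left side has norm at most $\mu_j<\Gamma\mu_j$, which is impossible. So every $q_j$ is positive, every $F_j$ vanishes, and (2) follows. Summing (4) over $j$ gives the first identity in (3).

For the second, fix $c\in\mathbb R^2$ and let $\xi(u)=2\langle c,u\rangle u-|u|^2c$. Direct expansion gives
$$\langle\xi(u)-\xi(v),u-v\rangle=\langle c,u+v\rangle|u-v|^2,\qquad\langle\xi(u),\hat u\rangle=|u|\langle c,u\rangle.$$
Take the inner product of (4) with $\xi(u_j)$ and sum over $j$:
$$\sum_{i,j}q_i\mu_j|u_i-u_j|\langle c,u_i+u_j\rangle=\Gamma\sum_j\mu_jr_j\langle c,u_j\rangle.$$
By (2), the left side equals the right side plus $\Gamma\langle c,\sum_iq_iu_i\rangle$. Since $c$ is arbitrary, (3) follows.

### Step 3. An integral representation

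By Crofton's formula, there is a measure $d\ell$ on lines such that
$$|u-v|=\int\bigl(h_\ell(u)-h_\ell(v)\bigr)^2d\ell,$$
where $h_\ell$ is the indicator of the side of $\ell$ not containing the origin. Put
$$g(\ell)=\sum_j(q_j-\mu_j)h_\ell(u_j),\qquad N=2\int g^2\,d\ell\ge0.$$
Since $\sum_j(q_j-\mu_j)=0$ and $h_\ell^2=h_\ell$, equation (2) gives
$$\Gamma(r_i-1)=U_q(u_i)-U_\mu(u_i)=\int g(\ell)\bigl(1-2h_\ell(u_i)\bigr)d\ell.\tag{5}$$
Multiply by $q_i-\mu_i$ and sum. This gives $N=\Gamma\bigl(1-\sum_iq_ir_i\bigr)$, and in particular $\sum_iq_ir_i\le1$.

Let $\lambda=(\mu+q)/2$ and $L=\sum_i\lambda_ir_i>0$. Then $N=2\Gamma(1-L)$, so (2) yields
$$\sum_{i,j}\lambda_i\lambda_j|u_i-u_j|=\frac{\Gamma(1+L)}2=\Gamma L+\frac N4.\tag{6}$$
We will show that the left side is at most $\gamma L+N/4$, which is a contradiction.

### Step 4. The radii are comparable

Let $u_j^*=u_j/r_j^2$ and $V(y)=\sum_jq_jr_j|y-u_j^*|$. Since $|u_i^*-u_j^*|=|u_i-u_j|/(r_ir_j)$, equation (2) gives $V(u_i^*)=\Gamma$.

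Put $P=\sum_j\mu_j/r_j$ and $Q=\sum_jq_jr_j^2$. By Cauchy–Schwarz and (3),
$$U_\mu(x)^2\le\sum_j\frac{\mu_j}{r_j}|x-u_j|^2=1+P|x|^2,\qquad V(y)^2\le\sum_jq_jr_j^2|y-u_j^*|^2=1+Q|y|^2.$$
Set $\kappa=\Gamma^2-1>0.62$, $a=\sqrt{\kappa/P}$ and $b=\sqrt{Q/\kappa}$. Then
$$U_\mu(x)\ge\Gamma\ \Rightarrow\ |x|\ge a,\qquad V(y)\ge\Gamma\ \Rightarrow\ |y|\ge1/b.\tag{7}$$

In particular $a\le r_i\le b$, so $r_i^2+ab\le(a+b)r_i$. Sum this inequality first with weights $\mu_i/r_i$, and then with weights $q_i$, using $\sum_iq_ir_i\le1$. Writing $t=b/a$, we obtain
$$1+\kappa t\le a+b,\qquad ab\,(1+\kappa t)\le a+b.$$
Multiplying and taking square roots gives $1+\kappa t\le\sqrt t+1/\sqrt t$.

At $t=7/4$, the left side exceeds $2.085$ and the right side is less than $2.08$. For $t\ge1$, the derivative of the right side is less than $1/2<\kappa$. Therefore
$$b/a<7/4.\tag{8}$$

### Step 5. A pointwise inequality

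Let $u\ne v$ be two of the points, with lengths $r,s$, angle $\varphi$ and $\sigma=\sin(\varphi/2)$. Put $\tau=2\sqrt{rs}\,\sigma/|u-v|$. By (1), $(r-s)^2=(1-\tau^2)|u-v|^2$.

We first show that $\tau\ge a/\sqrt{rs}$. Assume $r\ge s$, and let $w$ be the point of the line $uv$ nearest the origin.

* Suppose $w$ is not strictly between $u$ and $v$. As $U_\mu$ is convex and $U_\mu(u)=U_\mu(v)=\Gamma$, we have $U_\mu(w)\ge\Gamma$. By (7), $a\le|w|=rs\sin\varphi/|u-v|\le\sqrt{rs}\,\tau$.
* Suppose $w$ is strictly between them. Then $r\cos\varphi<s$, so $4rs\sigma^2>2s(r-s)$. By (1), $\tau^2\ge2s/(r+s)\ge s/r\ge a^2/(rs)$.

The pair $u^*,v^*$ has the same value of $\tau$. The same argument with $V$ in place of $U_\mu$ therefore gives $\tau\ge\sqrt{rs}/b$. Multiplying the two bounds gives $\tau^2\ge a/b>4/7$, so $\tau>3/4$.

Now put $\omega=0.39+0.19\cos\varphi=0.58-0.38\sigma^2>0$. We claim that
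$$|u-v|\le2\sqrt{rs}\,\sigma+\frac\gamma2\bigl(\sqrt r-\sqrt s\bigr)^2+\omega\,\frac{(r-s)^2}{|u-v|}.\tag{9}$$
First,
$$|u-v|-2\sqrt{rs}\,\sigma=\frac1{1+\tau}\cdot\frac{(r-s)^2}{|u-v|}.$$
Second, $|u-v|\ge(r+s)\sigma$ by (1), so
$$\frac\gamma2\bigl(\sqrt r-\sqrt s\bigr)^2\ge\frac{(r-s)^2}{\pi(r+s)}\ge\frac\sigma\pi\cdot\frac{(r-s)^2}{|u-v|}.$$
It therefore suffices to check that
$$\frac1{1+\tau}+\Bigl(0.38\sigma^2-\frac\sigma\pi\Bigr)\le0.58.$$

* If $\sigma\le0.8$, the bracket is at most $0$, and $1/(1+\tau)<4/7<0.58$.
* If $\sigma>0.8$, we use (8), which gives $(r-s)^2/(4rs)<9/112$. Hence $\tau^{-2}=1+(r-s)^2/(4rs\sigma^2)<1.126$, so $\tau>0.94$ and $1/(1+\tau)<0.516$. The bracket is less than $0.062$.

This proves (9).

### Step 6. Summation

We use the Fourier series
$$2\bigl|\sin(\theta/2)\bigr|=\frac4\pi-\frac8\pi\sum_{k\ge1}\frac{\cos k\theta}{4k^2-1}.$$
It gives the classical inequality $\sum_{i,j}2\sigma_{ij}w_iw_j\le\gamma\bigl(\sum_iw_i\bigr)^2$ for real $w_i$, where $\sigma_{ij}$ refers to the pair $u_i,u_j$. Take $w_i=\lambda_i\sqrt{r_i}$, and note that
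$$\Bigl(\sum_i\lambda_i\sqrt{r_i}\Bigr)^2+\frac12\sum_{i,j}\lambda_i\lambda_j\bigl(\sqrt{r_i}-\sqrt{r_j}\bigr)^2=L.$$
Summing (9) with weights $\lambda_i\lambda_j$ therefore yields
$$\sum_{i,j}\lambda_i\lambda_j|u_i-u_j|\le\gamma L+\mathcal E,\qquad\mathcal E:=\sum_{i\ne j}\lambda_i\lambda_j\omega_{ij}\frac{(r_i-r_j)^2}{|u_i-u_j|}.\tag{10}$$

It remains to bound $\mathcal E$. By (5),
$$\Gamma(r_i-r_j)=-2\int g(\ell)\bigl(h_\ell(u_i)-h_\ell(u_j)\bigr)d\ell.$$
Apply Cauchy–Schwarz on the set of lines separating $u_i$ from $u_j$, which has measure $|u_i-u_j|$:
$$\frac{(r_i-r_j)^2}{|u_i-u_j|}\le\frac4{\Gamma^2}\int g^2\bigl(h_\ell(u_i)-h_\ell(u_j)\bigr)^2d\ell.$$
Hence $\mathcal E\le\frac4{\Gamma^2}\int g^2\,\Omega\,d\ell$, where
$$\Omega(\ell)=\sum_{i,j}\lambda_i\lambda_j\bigl(0.39+0.19\langle\hat u_i,\hat u_j\rangle\bigr)\bigl(h_\ell(u_i)-h_\ell(u_j)\bigr)^2.$$

Let $m=\sum_i\lambda_i\hat u_i$. By (3), $m=\frac12\sum_iq_i(1-r_i/b)\hat u_i$. So (8) gives $|m|\le\frac12(1-a/b)<3/14$.

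For a fixed line, put $\alpha=\sum_i\lambda_ih_\ell(u_i)$ and $m'=\sum_i\lambda_ih_\ell(u_i)\hat u_i$. Then
$$\Omega(\ell)=0.78\,\alpha(1-\alpha)+0.38\,\langle m',m-m'\rangle\le0.195+0.095\,|m|^2<\frac15.$$
Since $\Gamma^2>8/5$, we conclude that
$$\mathcal E\le\frac{2N}{5\Gamma^2}\le\frac N4.$$

Now (6) and (10) give $\Gamma L\le\gamma L$, contradicting $\Gamma>\gamma$. This completes the proof of Theorem 3. ∎
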